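# A Decidability Dichotomy for Query Answering with Distinguished Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarilli, Benedikt, Bourhis and Vanden Boom showed that query answering under base-guarded constraints remains decidable when some distinguished relations must be transitive. For linear orders it is undecidable, unless every order atom is covered by a base atom. We locate the boundary for every semantic restriction given by a finitely axiomatized amalgamation class, and for every choice of the relations that may occur uncovered. There is exactly one obstruction: the uncovered relations can simulate inequality by positive formulas. When they can, query answering is undecidable for fixed linear rules and a fixed query. When they cannot, it is decidable for the whole base-guarded negation fragment, with coNP data complexity, and in 2EXPTIME if the distinguished relations are binary. We deduce decidability for all Horn restrictions with amalgamation, a classification of comparisons between data values, and a theorem on combining restrictions.

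## 1. Introduction

Query answering asks whether a query holds in every extension of a finite set of facts that satisfies given constraints. It is decidable for guarded existential rules and, more generally, for the guarded negation fragment GNF (Bárány, ten Cate & Segoufin, 2015). These languages cannot say that a relation is transitive, is an order, or compares data values. Such meanings must be imposed from outside, on *distinguished* relations.

Consider a database of components. The part-of relation is transitive, production dates are linearly ordered, and each component carries a supplier identifier. The constraints compare dates that occur together in a tuple. The query asks for a car with two parts, at any depth, from different suppliers. This instance mixes three restrictions, and its query compares elements that need not share a tuple.

We would like to tell from the restrictions themselves whether query answering is decidable. This paper gives a necessary and sufficient condition.

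### 1.1 State of the Art

Amarilli, Benedikt, Bourhis and Vanden Boom (2018) introduced the setting that we use. Their logic BaseGNF allows only ordinary, or *base*, relations as guards. They proved that query answering is 2EXPTIME-complete for BaseGNF with transitive relations or transitive closure. With linear orders it is undecidable, but it returns to 2EXPTIME if the order atoms in the query and in negative positions are *covered*, meaning that their variables occur together in a base atom. Their two positive results use different techniques. Related results concern equivalence relations (Danielski & Kieroński, 2018) and more general transitive closure operators (Figueira, Figueira & Nakamura, 2025).

General conditions on built-in relations are known for description logics with concrete domains. Amalgamation and compactness give decidable consistency (Lutz & Miličić, 2007), and finitely bounded homogeneous structures are the standard source of such domains (Baader & Rydval, 2022). See Demri and Gu (2026) for recent bounds, and Bojańczyk, Segoufin and Toruńczyk (2013) for a related use of amalgamation in verification. These conditions are sufficient ones, and the comparisons that they allow are local, like covered atoms.

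Comparisons between arbitrary elements have been studied case by case. Inequalities in queries cause undecidability under very weak ontologies (Rosati, 2007; Gutiérrez-Basulto, Ibáñez-García, Kontchakov & Kostylev, 2015). Hernich, Lemos and Wolter (2017) classify the data complexity of a restricted family of DL-Lite queries over $(\mathbb Q,\le)$. On finite data trees, Czerwiński, David, Murlak and Parys (2016) obtain decidability when no conjunctive query mixes data equalities with data inequalities. Their result is the closest precedent for our Corollary 6.3. We know of no earlier exact criterion for a general family of restrictions.

### 1.2 Contributions

We describe a restriction by a class $\mathcal K$ of structures over the distinguished relations, and by the set $\Delta$ of those relations that may occur uncovered. We assume that $\mathcal K$ is defined by finitely many universal sentences and has amalgamation. These classes correspond to the finitely bounded homogeneous structures.

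- **A dichotomy.** Query answering is decidable if and only if $(\mathcal K,\Delta)$ does not *simulate inequality* (Theorem 3.2). A linear order simulates inequality by $x<y\vee y<x$, which is the formula behind the undecidability proof of Amarilli et al. We show that this phenomenon, extended to tuples and parameters, is the only cause of undecidability.
- **Complexity.** All decidable cases have coNP data complexity and elementary combined complexity. For binary distinguished relations, and apart from classes of bounded size, the problem is either 2EXPTIME-complete or undecidable.
- **Consequences.** Figure 1 lists some instances. Transitive closure can also be added. For any fixed list of distinguished relations, one algorithm thus gives the 2EXPTIME and coNP bounds of Amarilli et al. for all three of their semantics, used together. It also handles the example above.

| Restriction | Uncovered relations | Query answering |
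|---|---|---|
| Any amalgamation class | none | decidable |
| Any Horn amalgamation class | all | decidable |
| Ordered data values | only "same value", or only "different value" | decidable |
| Ordered data values | both of these, or an order comparison | undecidable |
| Strict linear orders, tree orders, tournaments | all | undecidable |
| Independent combination of decidable strong amalgamation classes | as in the components | decidable |

*Figure 1: Instances of the dichotomy, proved in Section 6.*

The decision procedure is an elimination algorithm in the tradition of Pratt (1979). It keeps small sets of representatives, which we choose by bounding the length of *ladders*. This device comes from the study of equations in stability theory (Pillay & Srour, 1984) and was used algorithmically by Fabiański, Pilipczuk, Siebertz and Toruńczyk (2019). The main new step is Lemma 4.4. It shows that, unless inequality can be simulated, two sets of facts can always be glued so that the representatives detect every match of the query.

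### 1.3 Organization

Section 2 gives definitions and a normal form. Section 3 states the dichotomy. Sections 4 and 5 prove its decidable and undecidable sides, and Section 6 applies it.

## 2. Preliminaries

Signatures are finite and relational, and have the form $\sigma_B\uplus\sigma_D$. The distinguished signature $\sigma_D$ is fixed and has no nullary symbols. The base signature $\sigma_B$ is given with the constraints. Let $r\ge2$ bound the arities in $\sigma_D$. Letters such as $a,c,u,x$ may denote tuples, and $u[s]$ is entry $s$ of $u$.

### 2.1 Semantic Restrictions

A *background class* $\mathcal K$ is the class of models of finitely many universal $\sigma_D$-sentences. Let $n_{\mathcal K}\ge r+1$ bound the number of variables in each of them.

The class is an *amalgamation class* if any two finite members with a common substructure, possibly empty, embed into one member by embeddings that agree on that substructure. It is *strong* if the two images can be chosen to overlap only in the image of the common part.

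The *type* of a tuple $a$ *over* a tuple $c$ is the set of $\sigma_D$-literals, equalities and inequalities true of $(a,c)$. The number of types is at most exponential in a polynomial of the total length.

We use Fraïssé's theorem (Hodges, 1993, Chapter 7). An amalgamation class has a countable member $\mathfrak H$, its *limit*, with two properties.

- **Universality.** Every countable member of $\mathcal K$ embeds into $\mathfrak H$.
- **Homogeneity.** Tuples of $\mathfrak H$ with the same type over $c$ are related by an automorphism that fixes $c$ pointwise.

We write $\mathrm{Aut}(c)$ for the group of automorphisms of $\mathfrak H$ that fix $c$ pointwise.

### 2.2 Guarded Logics

A *base guard* for a set of variables is a base atom or an equality that contains all of them. The formulas of BaseGNF are given by
$$\varphi ::= R(x)\mid x_1=x_2\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists x\,\varphi\mid\gamma\wedge\neg\varphi,$$
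where $R$ is any relation and $\gamma$ is a base guard for the free variables of the negated formula. A sentence is negated using a dummy guard $x=x$. An occurrence of a subformula is *negative* if it lies under an odd number of negations, and *positive* otherwise.

Fix $\Delta\subseteq\sigma_D$. A *$\Delta$-atom* is an equality or an atom whose relation is in $\Delta$. A BaseGNF sentence is *$\Delta$-covered* if every negative atom $D(x)$ with $D\in\sigma_D\setminus\Delta$ occurs in the form $\gamma\wedge D(x)$, where $\gamma$ is a base guard for $x$.

A Boolean union of conjunctive queries (UCQ) is *$\Delta$-covered* if every atom with a relation in $\sigma_D\setminus\Delta$ has a base guard in its disjunct. Its negation can then be written as a $\Delta$-covered sentence. The choices $\Delta=\sigma_D$ and $\Delta=\emptyset$ give the base-guarded and base-covered settings of Amarilli et al.

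### 2.3 Problems Considered

An input of $\mathsf{QA}(\mathcal K,\Delta)$ consists of a finite set of facts $\mathcal F_0$, a $\Delta$-covered sentence $\Sigma$, and a $\Delta$-covered UCQ $Q$. A *countermodel* is a finite or infinite structure that contains $\mathcal F_0$, satisfies $\Sigma\wedge\neg Q$, and has its $\sigma_D$-reduct in $\mathcal K$. Distinct elements of $\mathcal F_0$ stay distinct. The problem asks whether no countermodel exists. For *data complexity*, $\Sigma$ and $Q$ are fixed.

### 2.4 Normal Form

Let $\mathcal K$ be an amalgamation class. A *configuration* is a set of base facts whose arguments are elements of $\mathfrak H$. We view it as a structure on those elements, with the distinguished relations inherited from $\mathfrak H$. It *avoids* a query that is false in it.

A *rule* is a sentence $\forall x\,(R(x)\to\rho_1\vee\dots\vee\rho_n)$, where $R$ is a base relation and $x$ has no repeated variable. Each $\rho_j$ is an existentially quantified conjunction of base atoms, equalities and $\sigma_D$-literals, and each of its quantified variables occurs in one of its base atoms.

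A UCQ is *separated* if each disjunct is the existential closure of
$$R_1(z_1)\wedge\dots\wedge R_s(z_s)\wedge\alpha,$$
where the $R_i$ are base relations, no variable occurs twice in $z_1,\dots,z_s$, and $\alpha$ is a conjunction of $\Delta$-atoms on these variables.

We add a unary base relation $\mathsf{Dom}$ and a nullary one $\mathsf{Start}$. Map the elements of $\mathcal F_0$ injectively into $\mathfrak H$ so that its distinguished facts become true. The resulting *placement* of $\mathcal F_0$ consists of the images of the base facts, the facts $\mathsf{Dom}(a)$ for all image elements $a$, and $\mathsf{Start}$.

**Lemma 2.1.** *From $\Sigma$ and $Q$ one can compute, in exponential time, a set $\Gamma$ of rules and a separated UCQ $Q'$ such that:*

1. *$\Gamma$ and each disjunct of $Q'$ have polynomial size;*
2. *for every $\mathcal F_0$, a countermodel exists if and only if some configuration satisfies $\Gamma$, avoids $Q'$, and contains a placement of $\mathcal F_0$.*

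*Proof.* Let $\varphi=\Sigma\wedge\neg Q$. Rewrite each negative covered atom $\gamma\wedge D(x)$ with $D\in\sigma_D\setminus\Delta$ as $\gamma\wedge\neg(\neg D(x))$, and treat the inner literal as atomic. All negative atoms are now base atoms or $\Delta$-atoms.

For each subformula $\psi$, introduce base relations $P_\psi$ and $\bar P_\psi$ on its free variables, with $P_\varphi=\mathsf{Start}$. We omit their arguments. For the positive subformulas, $\Gamma$ contains
$$P_\psi\to\psi\ \ (\psi\text{ atomic}),\qquad P_{\psi\wedge\psi'}\to P_\psi\wedge P_{\psi'},\qquad P_{\psi\vee\psi'}\to P_\psi\vee P_{\psi'},$$
$$P_{\exists y\,\psi}\to\exists y\,(\mathsf{Dom}(y)\wedge P_\psi),\qquad P_{\gamma\wedge\neg\chi}\to\gamma\wedge\bar P_\chi .$$
For each negative subformula $\gamma\wedge\neg\psi$, it contains $\gamma\to P_\psi\vee\bar P_\psi$. If $\gamma$ repeats variables, we rename them apart in the body and use one copy of each in the head. If $\gamma$ is an equality, we identify its variables and use a $\mathsf{Dom}$-atom as the body. Finally, $\Gamma$ puts the arguments of every base fact in $\mathsf{Dom}$.

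For negative $\chi$, obtain $\chi^\flat$ by replacing each outermost subformula $\gamma\wedge\neg\psi$ with $\gamma\wedge\bar P_\psi$. Let $Q'$ be the disjunction of the sentences $\exists x\,(\bar P_\chi(x)\wedge\chi^\flat(x))$, over all positive subformulas $\gamma\wedge\neg\chi$. Expand it into a UCQ and add a $\mathsf{Dom}$-atom for every variable. Then make it separated by renaming variables apart and adding equalities. This gives (1).

If a countermodel exists, then a countable one does, and its $\sigma_D$-reduct embeds into $\mathfrak H$. Interpret $\mathsf{Dom}$ as its domain, $P_\psi$ as $\psi$, and $\bar P_\psi$ as $\neg\psi$. This gives the required configuration.

Conversely, take a configuration as in (2). By simultaneous induction, $P_\psi$ implies $\psi$ for positive $\psi$, and $\chi$ implies $\chi^\flat$ for negative $\chi$. Only the negation steps need comment. If $P_{\gamma\wedge\neg\chi}$ holds, then $\gamma$ and $\bar P_\chi$ hold. Avoiding $Q'$ makes $\chi^\flat$ false, so $\chi$ is false. If a negative formula $\gamma\wedge\neg\psi$ holds, then $P_\psi$ is false, so the rule with body $\gamma$ gives $\bar P_\psi$. As $\mathsf{Start}$ holds, so does $\varphi$. ∎

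### 2.5 Uniform Sequences

A sequence of tuples is *uniform over $c$* if any two increasing subsequences of the same finite length have the same type over $c$. It suffices to check lengths up to $r$. By Ramsey's theorem, every infinite sequence of tuples of a fixed length has an infinite uniform subsequence.

**Lemma 2.2.** *Given a sequence of length $n_{\mathcal K}$ in $\mathfrak H$ that is uniform over $c$, there is an infinite sequence in $\mathfrak H$, uniform over $c$, whose first $n_{\mathcal K}$ terms have the same type over $c$ as the given sequence.*

*Proof.* Take formal elements for the entries of $c$ and of tuples $w_0,w_1,\dots$. Give each atom, including each equality, the truth value of an atom with the same order pattern of indices in the given sequence. This is well defined by uniformity. Every instance of an equality axiom or of an axiom of $\mathcal K$ involves at most $n_{\mathcal K}$ indices, and therefore holds. The quotient by equality is a countable member of $\mathcal K$. Embed it into $\mathfrak H$, and use homogeneity to send the formal copy of $c$ to $c$. ∎

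## 3. The Dichotomy

**Definition 3.1.** The pair $(\mathcal K,\Delta)$ *simulates inequality* if there are a conjunction $U(x,z)$ of literals over $\sigma_D$ and equality, and positive Boolean combinations $\mathsf{Eq}(x,y,z)$ and $\mathsf{Neq}(x,y,z)$ of $\Delta$-atoms, such that:

- **(S1)** every member of $\mathcal K$ satisfies $U(x,z)\wedge U(y,z)\to\mathsf{Eq}(x,y,z)\vee\mathsf{Neq}(x,y,z)$;
- **(S2)** some member of $\mathcal K$ has tuples $c,u_0,u_1,\dots$ with $U(u_i,c)$ and $\neg\mathsf{Neq}(u_i,u_i,c)$ for all $i$, and with $\neg\mathsf{Eq}(u_i,u_j,c)$ for all $i\ne j$.

On the tuples $u_i$, the two formulas thus behave as equality and inequality. By (S1), a query that forbids $\mathsf{Neq}$ forces $\mathsf{Eq}$, which another part of the query can then test.

**Theorem 3.2.** *Let $\mathcal K$ be an amalgamation class and let $\Delta\subseteq\sigma_D$.*

1. *If $(\mathcal K,\Delta)$ simulates inequality, then $\mathsf{QA}(\mathcal K,\Delta)$ is undecidable, even for some fixed $\Sigma$ and $Q$.*
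2. *Otherwise it is decidable in elementary time and has coNP data complexity. If the distinguished relations have arity at most two, it is in 2EXPTIME. The coNP and 2EXPTIME bounds are tight whenever $\mathcal K$ has an infinite member.*

The proof uses a positive form of the criterion.

**Definition 3.3.** The pair $(\mathcal K,\Delta)$ has *descent* if the following holds for every infinite sequence $u_0,u_1,\dots$ in $\mathfrak H$ that is uniform over a tuple $c$. There are tuples $v,v'$, each with the type of $u_0$ over $c$, such that every $\Delta$-atom true of $(v,v',c)$ is true of both $(u_0,u_0,c)$ and $(u_0,u_1,c)$.

**Lemma 3.4.** *For an amalgamation class $\mathcal K$, the pair $(\mathcal K,\Delta)$ has descent if and only if it does not simulate inequality.*

*Proof.* Suppose that it has descent and simulates inequality. We may take the tuples of (S2) in $\mathfrak H$ and thin them to a uniform sequence. The tuples $v,v'$ given by descent satisfy $U$, so $\mathsf{Eq}(v,v',c)$ or $\mathsf{Neq}(v,v',c)$ holds. By positivity, $\mathsf{Eq}(u_0,u_1,c)$ or $\mathsf{Neq}(u_0,u_0,c)$ holds. This contradicts (S2).

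Now suppose that descent fails for $(u_i)$ and $c$. Let $U$ be the type of $u_0$ over $c$. Let $\nu$ be the disjunction of the $\Delta$-atoms false of $(u_0,u_0,c)$, and $\mu$ that of the $\Delta$-atoms false of $(u_0,u_1,c)$. The failure of descent says that $U(x,c)\wedge U(y,c)$ implies $\nu(x,y,c)\vee\mu(x,y,c)$ in $\mathfrak H$. By universality and homogeneity, the same implication holds in every member of $\mathcal K$, for every value of the parameters. Put
$$\mathsf{Eq}=\mu(x,y,z)\wedge\mu(y,x,z),\qquad\mathsf{Neq}=\nu(x,y,z)\vee\nu(y,x,z).$$
If $\mathsf{Neq}$ fails, then both instances of $\nu$ fail, so $\mathsf{Eq}$ holds. This is (S1). Uniformity gives (S2). ∎

## 4. Decidability Results

This section proves part 2 of Theorem 3.2. We assume descent and fix $\Gamma$ and $Q'$ from Lemma 2.1. Call a number *small* if it is computable from $\Sigma$ and $Q$ and is bounded by an elementary function of their size, singly exponential when $r=2$. Parameter tuples $c$ in this section are argument tuples of base facts, so they have polynomial length.

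The plan is to build a model one fact at a time. Each fact comes with a small set of facts that stands in for everything later built from it.

### 4.1 Representatives

A *split* is a disjunct of $Q'$ together with a subset $I$ of its base atoms. Given a split, let $x$ list the variables of $I$ and let $y$ list the other variables. Write $\alpha(x,y)$ for the conjunction of the $\Delta$-atoms of the disjunct. For a configuration $A$, let $X(A)$ be the set of values of $x$ that send every atom of $I$ to a fact of $A$.

A *ladder over $c$* for the split is a sequence of pairs $(a_i,b_i)$ in $\mathfrak H$, all with the same type over $c$, such that
$$\alpha(a_i,b_i)\ \text{ for all }i,\qquad\neg\alpha(a_j,b_i)\ \text{ for all }j<i .$$
A pair $(a,b)$ is *persistent over $c$* if $\alpha(a,b)$ holds and no infinite ladder over $c$ consists of pairs with the type of $(a,b)$ over $c$.

For instance, let $\mathcal K$ be the strict partial orders and let $\alpha$ be $x<y$. Then $(a,b)$ is persistent exactly when $a<b$ and some entry of $c$ lies weakly between $a$ and $b$.

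**Lemma 4.1.** *There is a small number $N$ such that, whenever a ladder over $c$ has length $N$, there is an infinite ladder over $c$ whose pairs have the same type.*

*Proof.* Colour each $r$-element set of indices by the type over $c$ of the corresponding subsequence. There are exponentially many colours. For an elementary $N$, Ramsey's theorem gives a monochromatic set of size $n_{\mathcal K}+r$. Discard its last $r$ members. Any shorter subsequence of the rest can be padded with them, so the rest is uniform over $c$. Lemma 2.2 turns it into an infinite ladder.

For $r=2$ we use fewer colours. For $j<i$, choose an atom $\beta$ of $\alpha$ that is false at $(a_j,b_i)$. It has one variable in $x$ and one in $y$, since $\alpha$ holds at both $(a_j,b_j)$ and $(a_i,b_i)$. Let $w_i^\beta$ be the two entries of $(a_i,b_i)$ that $\beta$ reads. Colour $\{j,i\}$ by $\beta$ and by the type of $(w_j^\beta,w_i^\beta)$ *without parameters*.

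There are $t=O(|\alpha|)$ colours, so a singly exponential $N=t^{O(t)}$ gives a monochromatic set of size $n_{\mathcal K}$. The corresponding pairs $w_i^\beta$ are uniform over $c$, because they all have the same type over $c$ and atoms have at most two arguments. Apply Lemma 2.2 to them. By homogeneity, extend each term of the resulting sequence to a full pair of the original type. The atom $\beta$ witnesses that this is an infinite ladder. ∎

Persistence can therefore be decided by enumerating the types of $N$ pairs over $c$.

**Definition 4.2.** A configuration $A$ *represents* a configuration $A'$ *over $c$* if the following holds for every split. For all $a\in X(A')$ and all tuples $b$ in $\mathfrak H$ such that $(a,b)$ is persistent over $c$, some $a^*\in X(A)$ satisfies $\alpha(a^*,b)$.

This notion is invariant under automorphisms, and it is preserved when $A'$ shrinks.

**Lemma 4.3.** *There is a small number $h$ such that every configuration $M$, finite or infinite, is represented over any $c$ by a subset of at most $h$ facts.*

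*Proof.* Fix a split. For as long as possible, choose a persistent pair $(a_i,b_i)$ with $a_i\in X(M)$ and $\neg\alpha(a_j,b_i)$ for all $j<i$. The chosen pairs of any one type over $c$ form a ladder. By persistence and Lemma 4.1, there are fewer than $N$ of them. Hence the process stops after a small number of steps.

At that point, every persistent pair $(a,b)$ with $a\in X(M)$ satisfies $\alpha(a_j,b)$ for some $j$. Keep the facts that witness $a_j\in X(M)$, and take the union over the exponentially many splits. ∎

### 4.2 The Extension Lemma

The next lemma is the only place where descent is used.

**Lemma 4.4.** *Let $A$, $A'$ and $B$ be finite configurations with $A\subseteq A'$ and $A\subseteq B$. Suppose that $A$ represents $A'$ over $c$ and that $B$ avoids $Q'$. Then $B\cup gA'$ avoids $Q'$ for some $g\in\mathrm{Aut}(c)$.*

*Proof.* Let $d$ and $e$ list the elements of $A'$ and $B$. For $g\in\mathrm{Aut}(c)$, let $\Lambda(g)$ be the finite set of $\Delta$-atoms true of $(gd,e)$. Here an atom refers to positions in the two tuples. Among the $g$ with
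$$\Lambda(g)\subseteq\Lambda(\mathrm{id}),$$
choose one for which $\Lambda(g)$ is minimal under inclusion.

Suppose that a disjunct of $Q'$ has a match in $B\cup gA'$. Let $I$ consist of the base atoms sent into $gA'$. For this split, the match has the form $(ga,b)$ with $a\in X(A')$. The tuple $b$ sends the other base atoms into $B$, and $\alpha(ga,b)$ holds. The entries of $a$ and $b$ occur in $d$ and $e$, so the conjuncts of $\alpha(ga,b)$ correspond to members of $\Lambda(g)$.

*We claim that $(ga,b)$ is persistent over $c$.* Otherwise there is an infinite ladder $(a_i,b_i)$ of its type. By homogeneity, extend each $(a_i,b_i)$ to a tuple $u_i=(d_i,e_i)$ with the type of $(gd,e)$ over $c$. Here $a_i$ and $b_i$ occupy the positions that $ga$ and $b$ occupy in $gd$ and $e$. Thin the sequence so that it is uniform over $c$.

Descent gives tuples $v=(d',e')$ and $v'=(d'',e'')$ of that same type. In particular, every $\Delta$-atom true of $(d',e'')$ is true of both $(d_0,e_0)$ and $(d_0,e_1)$. The atoms true of $(d_0,e_0)$ are exactly those of $\Lambda(g)$. At least one of them is false of $(d_0,e_1)$, because $\alpha(a_0,b_1)$ is false. So the $\Delta$-atoms true of $(d',e'')$ form a proper subset of $\Lambda(g)$.

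Now $e''$ has the type of $e$ over $c$, and $d'$ has the type of $d$ over $c$. By homogeneity, some automorphism in $\mathrm{Aut}(c)$ sends $(d',e'')$ to $(g'd,e)$ with $g'\in\mathrm{Aut}(c)$. Then $\Lambda(g')\subsetneq\Lambda(g)$, contrary to the choice of $g$. This proves the claim.

It follows that $(a,g^{-1}b)$ is persistent over $c$. Since $A$ represents $A'$, some $a^*\in X(A)$ satisfies $\alpha(a^*,g^{-1}b)$, and hence $\alpha(ga^*,b)$. The entries of $a^*$ occur in $d$, since $A\subseteq A'$. The inclusion $\Lambda(g)\subseteq\Lambda(\mathrm{id})$ therefore gives $\alpha(a^*,b)$. As $A\subseteq B$, the pair $(a^*,b)$ is a match of $Q'$ in $B$, a contradiction. ∎

### 4.3 Certificates for Countermodels

A set $W$ of facts *supports* a fact $f=R(c)$ if every rule with body relation $R$ has a head disjunct that can be satisfied at $c$, with its base atoms in $W$ and its other literals true in $\mathfrak H$. Let $\ell$ be the number of base atoms in $\Gamma$. A configuration satisfies $\Gamma$ exactly when each of its facts is supported by at most $\ell$ of its facts.

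A *mosaic* is a pair $(f,A)$, where $f$ is a base fact over $\mathfrak H$ and $A$ is a configuration of at most $h$ facts. A set $S$ of mosaics is *closed* if it is invariant under automorphisms and, for every $(f,A)\in S$, there are

- a support $W$ of $f$ with $|W|\le\ell$, and
- a mosaic $(f',A_{f'})\in S$ for each $f'\in W$,

such that $A$ represents
$$A'=A\cup W\cup\bigcup_{f'\in W}A_{f'}$$
over the argument tuple of $f$.

A *seed* in $S$ is a placement $F$ of $\mathcal F_0$, together with a mosaic $(f,A_f)\in S$ for each $f\in F$, such that $F\cup\bigcup_fA_f$ avoids $Q'$.

**Proposition 4.5.** *A countermodel exists if and only if some closed set has a seed.*

*Proof.* Let $M$ be a configuration as in Lemma 2.1. For each $f\in M$, use Lemma 4.3 to choose $A_f\subseteq M$ that represents all of $M$ over the arguments of $f$. Let $S$ consist of the mosaics $(f,A_f)$ and their images under automorphisms. If we choose supports within $M$, then every set $A'$ above is contained in $M$. Hence $S$ is closed. The placement contained in $M$ gives a seed.

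Conversely, suppose that a closed set $S$ has a seed. We maintain a finite configuration $B$ that avoids $Q'$, and a queue of mosaics $(f,A)\in S$ with $\{f\}\cup A\subseteq B$. The seed provides their initial values.

At each step, remove the first mosaic $(f,A)$ from the queue. Let $c$ be the argument tuple of $f$, and take $W$, the $A_{f'}$ and $A'$ from the definition of closedness. Lemma 4.4 gives $g\in\mathrm{Aut}(c)$ such that $B\cup gA'$ avoids $Q'$. Replace $B$ with this union, and append the mosaics $(gf',gA_{f'})$ for $f'\in W$ to the queue. The invariant is preserved. Moreover, $gW$ supports $f$, because $g$ fixes $c$.

Let $M$ be the set of all facts that ever occur as the first component of a queued mosaic. It contains the placement. Each of its facts is supported within it, so it satisfies $\Gamma$. Every finite subset of $M$ lies in some value of $B$, so $M$ avoids $Q'$. Lemma 2.1 now gives a countermodel. ∎

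### 4.4 Complexity (Proof of Theorem 3.2, Part 2)

By homogeneity, a mosaic is determined up to automorphism by its facts and the finite $\sigma_D$-structure on its elements. All computations can therefore be carried out on finite members of $\mathcal K$.

A union of closed sets is closed. We compute the largest one by starting from all mosaics and repeatedly deleting those that violate the closure condition. To test the condition, enumerate the choices of $W$ and of the $A_{f'}$ up to automorphism. For each choice, check Definition 4.2 by enumerating the types of $b$ over $c$ and the elements of $A'$, using Lemma 4.1 to test persistence.

Every structure enumerated here has a small number of elements. The elimination thus takes elementary time, and doubly exponential time when $r=2$.

The number of elements of a seed is at most $|\mathcal F_0|+1$ times a small number. Exhaustive search for a seed fits within the same time bounds. When $\Sigma$ and $Q$ are fixed, the largest closed set is fixed too, and a seed can be guessed and verified in polynomial time. This gives coNP data complexity.

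For the lower bounds, suppose that $\mathcal K$ has an infinite member. Then it has members of every countable size, so every countable base structure can be expanded by one. On inputs without distinguished relations, our problem is therefore ordinary query answering under GNF constraints. That problem is 2EXPTIME-hard, and coNP-hard for suitable fixed constraints and query (Bárány, ten Cate & Otto, 2012). ∎

## 5. Undecidability Results

Part 1 of Theorem 3.2 holds without amalgamation and for very simple constraints. A *linear rule* is a rule with one head disjunct, consisting of a single atom.

**Theorem 5.1.** *Let $\mathcal K$ be a background class such that $(\mathcal K,\Delta)$ simulates inequality. There are a set $\Sigma$ of linear rules and a $\Delta$-covered UCQ $Q$ for which it is undecidable, given $\mathcal F_0$, whether a countermodel exists.*

*Proof.* Like Amarilli et al., we reduce from tiling and let the query enforce the grid. There are fixed colours $1,\dots,t$ and fixed sets of forbidden horizontal and vertical pairs for which the following is undecidable (Börger, Grädel & Gurevich, 1997). Given $k_0,\dots,k_n$, is there a colouring of $\mathbb N^2$ without forbidden adjacent pairs that gives position $(i,0)$ the colour $k_i$ for all $i\le n$?

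We first simplify the simulation. Thin the sequence in (S2) so that it is uniform over $c$. Each coordinate is then either constant, or takes in $u_i$ a value that occurs neither in $c$ nor in any other $u_j$. Move the constant coordinates into the parameters, and identify variables that carry equal entries. The new (S1) is an instance of the old one. We may thus assume that all entries of $c,u_0,u_1,\dots$ are distinct, and that $U$ asserts no equality.

**Definition of the reduction.** Below, $x,y,w$ denote tuples of the length of $u_0$. Every base atom and every occurrence of $U$, $\mathsf{Eq}$ or $\mathsf{Neq}$ also carries the parameter tuple $z$, which we omit. The constraints are:

- $\mathsf{Cell}(x)\to\exists y\,G(x,y)$ for $G\in\{\mathsf{Right},\mathsf{Up},\mathsf{Col}\}$;
- $G(x,y)\to\mathsf{Cell}(y)$ for $G\in\{\mathsf{Right},\mathsf{Up}\}$;
- $\mathsf{Cell}(x)\to\mathsf{Pt}(x)$, $\ \mathsf{Col}(x,y)\to\mathsf{Pt}(y)$, and $\mathsf{Name}_k(x)\to\mathsf{Pt}(x)$ for $1\le k\le t$;
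- $\mathsf{Pt}(x)\to D$ for every positive literal $D$ of $U(x)$.

The query is the disjunction of the existential closures of the following formulas, expanded into a UCQ.

1. $\mathsf{Pt}(x)\wedge D$, for every negative literal $\neg D$ of $U(x)$.
2. $\mathsf{Pt}(x)\wedge\mathsf{Neq}(x,x)$.
3. $\mathsf{Pt}(x)\wedge\mathsf{Pt}(y)\wedge\mathsf{Pt}(w)\wedge\mathsf{Eq}(x,y)\wedge\mathsf{Eq}(x,w)\wedge\mathsf{Neq}(y,w)$.
4. $G(x,y)\wedge G(x',y')\wedge\mathsf{Eq}(x,x')\wedge\mathsf{Neq}(y,y')$, for $G\in\{\mathsf{Right},\mathsf{Up},\mathsf{Col}\}$.
5. $\mathsf{Right}(x,y)\wedge\mathsf{Up}(y,w)\wedge\mathsf{Up}(x,y')\wedge\mathsf{Right}(y',w')\wedge\mathsf{Neq}(w,w')$.
6. $\mathsf{Col}(x,y)\wedge\bigwedge_{k=1}^t\big(\mathsf{Name}_k(w_k)\wedge\mathsf{Neq}(y,w_k)\big)$.
7. $G(x,x')\wedge\mathsf{Col}(x,y)\wedge\mathsf{Col}(x',y')\wedge\mathsf{Name}_k(w)\wedge\mathsf{Name}_l(w')\wedge\mathsf{Eq}(y,w)\wedge\mathsf{Eq}(y',w')$, whenever $(k,l)$ is forbidden in direction $G\in\{\mathsf{Right},\mathsf{Up}\}$.

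Distinguished atoms outside $\Delta$ occur only in item 1, where $\mathsf{Pt}$ covers them.

The set $\mathcal F_0$ uses disjoint tuples of distinct elements $c,p_0,\dots,p_n,q_1,\dots,q_t$. Its facts, all with parameter $c$, are $\mathsf{Cell}(p_i)$, $\mathsf{Right}(p_i,p_{i+1})$, $\mathsf{Name}_k(q_k)$ and $\mathsf{Col}(p_i,q_{k_i})$.

**Correctness proof for the reduction.** Suppose that a tiling exists. In the structure from (S2), assign distinct tuples $u_i$ to the grid positions and to the colours. Identify $p_i$ with the tuple of position $(i,0)$, and $q_k$ with the tuple of colour $k$. Interpret the base relations according to the grid and the tiling. All these tuples satisfy $U$. Among them, $\mathsf{Eq}$ holds only for identical tuples and $\mathsf{Neq}$ only for distinct ones. So $\Sigma$ holds and no disjunct of $Q$ matches.

Conversely, take a countermodel and consider its facts with parameter $c$. By the constraints and item 1, all tuples in $\mathsf{Pt}$ satisfy $U$. On these tuples, write $x\sim y$ for $\neg\mathsf{Neq}(x,y)$. By (S1), $x\sim y$ implies $\mathsf{Eq}(x,y)$.

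By item 2, $\sim$ is reflexive. By item 3, $x\sim y$ and $x\sim w$ imply $y\sim w$. Hence $\sim$ is an equivalence relation. By item 4, $\mathsf{Right}$, $\mathsf{Up}$ and $\mathsf{Col}$ induce functions on the classes of cells, and these functions are total by the constraints. By item 5, the first two commute. By item 6, every value of the third is the class of some $q_k$.

Associate position $(i,j)$ with the class $\mathsf{Right}^i\mathsf{Up}^j[p_0]$. Give it a colour $k$ such that $\mathsf{Col}$ sends this class to $[q_k]$, choosing $k_i$ at $(i,0)$ for $i\le n$. A forbidden adjacent pair would give a match of item 7. So this colouring is a tiling. ∎

## 6. Consequences

Throughout this section, "decidable" includes the upper bounds of Theorem 3.2.

We need one observation about a sequence $(u_i)$ that is uniform over $c$. Let $E$ be equality, or an equivalence relation in $\sigma_D$. If $u_0[s]\mathrel{E}u_1[t]$, then both $u_0[s]$ and $u_1[s]$ are $E$-related to $u_2[t]$. They are therefore related to each other, and $u_1[s]\mathrel{E}u_1[t]$. By uniformity,
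$$u_0[s]\mathrel{E}u_1[t]\quad\text{implies}\quad u_0[s]\mathrel{E}u_0[t].\tag{$*$}$$
For equality, the same argument shows that an entry shared by $u_0$ and $u_1$ is constant along the sequence. When proving descent, we may add all constant entries to $c$. We then assume that $u_0$ and $u_1$ share only entries of $c$.

### 6.1 Covered Atoms and Horn Restrictions

**Corollary 6.1.** *$\mathsf{QA}(\mathcal K,\emptyset)$ is decidable for every amalgamation class $\mathcal K$.*

*Proof.* By $(*)$, the tuples $v=u_0$ and $v'=u_1$ witness descent. ∎

**Corollary 6.2.** *$\mathsf{QA}(\mathcal K,\sigma_D)$ is decidable for every amalgamation class $\mathcal K$ defined by universal Horn sentences.*

*Proof.* Horn classes are closed under direct products. In $\mathfrak H\times\mathfrak H$, let $v$ pair $u_0$ with $u_0$ entry by entry, let $v'$ pair $u_0$ with $u_1$, and let $c^*$ pair $c$ with $c$. An atom holds in the product exactly when it holds in both projections. Hence $(v,c^*)$ and $(v',c^*)$ have the type of $(u_0,c)$. Also, every atom true of $(v,v',c^*)$ is true of both $(u_0,u_0,c)$ and $(u_0,u_1,c)$. Embed these finitely many elements into $\mathfrak H$, sending $c^*$ to $c$. ∎

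This applies to transitive relations, partial orders, equivalence relations and $K_n$-free graphs.

By contrast, Theorem 5.1 applies to uncovered strict linear orders and tournaments, with $x=y$ as $\mathsf{Eq}$ and $x<y\vee y<x$ as $\mathsf{Neq}$. The same formulas work for strict tree orders, with $x<z$ as $U(x,z)$, because the ancestors of a node form a chain.

### 6.2 Data Values

Suppose that every element carries a value from a linear order. The resulting structures are the total preorders, which form a strong amalgamation class $\mathcal V$. We use the relations $\le$, $<$, $\approx$ (same value) and $\not\approx$ (different value).

**Corollary 6.3.** *$\mathsf{QA}(\mathcal V,\Delta)$ is decidable if and only if $\Delta\subseteq\{\approx\}$ or $\Delta\subseteq\{\not\approx\}$.*

*Proof.* For $\Delta\subseteq\{\approx\}$, take $v=u_0$ and $v'=u_1$, and use $(*)$.

For $\Delta\subseteq\{\not\approx\}$, take $v=u_0$. Obtain $v'$ from $u_0$ by replacing each element outside $c$ with a new element of the same value. Every $\Delta$-atom true of $(v,v',c)$ is true of $(u_0,u_0,c)$. For $(u_0,u_1,c)$, only atoms linking $v$ to $v'$ need checking. An equality between them involves an entry of $c$, so it transfers. If $v[s]\not\approx v'[t]$, then $u_0[s]\not\approx u_0[t]$, and $(*)$ gives $u_0[s]\not\approx u_1[t]$.

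If $\Delta$ contains both $\approx$ and $\not\approx$, they simulate inequality directly. Otherwise $\Delta$ contains $<$ or $\le$. We use intervals $x=(x_1,x_2)$, with $x_1<x_2$ as $U$, and the following formulas.

| Available relation | $\mathsf{Eq}(x,y)$ | $\mathsf{Neq}(x,y)$ |
|---|---|---|
| $<$ | $x_1<y_2\wedge y_1<x_2$ | $x_1<y_1\vee y_1<x_1$ |
| $\le$ | $x_1\le y_2\wedge y_1\le x_2$ | $x_2\le y_1\vee y_2\le x_1$ |

In both rows, the failure of $\mathsf{Neq}$ implies $\mathsf{Eq}$. Any infinite sequence of disjoint closed intervals witnesses (S2). ∎

### 6.3 Combining Restrictions

For classes $\mathcal K_1$ and $\mathcal K_2$ over disjoint signatures, let $\mathcal K_1\otimes\mathcal K_2$ consist of the structures whose two reducts lie in $\mathcal K_1$ and $\mathcal K_2$. If both are strong amalgamation classes, then so is this class.

**Corollary 6.4.** *Let $\mathcal K_1$ and $\mathcal K_2$ be strong amalgamation classes. If $\mathsf{QA}(\mathcal K_1,\Delta_1)$ and $\mathsf{QA}(\mathcal K_2,\Delta_2)$ are decidable, then so is $\mathsf{QA}(\mathcal K_1\otimes\mathcal K_2,\Delta_1\cup\Delta_2)$.*

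*Proof.* By Theorem 3.2 and Lemma 3.4, both pairs have descent. Given a uniform sequence for the combined class, apply descent to each reduct. This gives tuples $(v_j,v_j',c)$ for $j=1,2$. Equalities are $\Delta_j$-atoms, so $v_j$ and $v_j'$ share only entries of $c$. The two tuples $(v_j,v_j',c)$ therefore have the same equality pattern. Superposing the two structures along them witnesses descent for the combined class. ∎

The example in the introduction combines an uncovered transitive relation, a covered order and uncovered disequality of values. It is decidable by Corollaries 6.1–6.4.

### 6.4 Transitive Closure

**Proposition 6.5.** *Let $\mathcal K$ be a strong amalgamation class such that $(\mathcal K,\Delta)$ has descent, and fix finitely many binary base relations. The upper bounds of Theorem 3.2 still hold if the transitive closures of these relations may occur in $\mathcal F_0$, $\Sigma$ and $Q$, anywhere except as guards.*

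*Proof.* We describe the changes for one relation $R$ with closure $R^+$. Add an independent transitive relation $T$ to $\mathcal K$ and to $\Delta$. The proofs of Corollaries 6.2 and 6.4 show that descent is preserved.

In $\Sigma\wedge\neg Q$, replace negative occurrences of $R^+$ with $T$. Replace positive occurrences, and those in $\mathcal F_0$, with a new base relation $\mathsf{Path}$. Apply Lemma 2.1 and add the rules
$$R(x,y)\to T(x,y),\qquad\mathsf{Path}(x,y)\to R(x,y)\vee\exists w\,(R(x,w)\wedge\mathsf{Path}(w,y)).$$
A countermodel has a countable elementary substructure that contains witnessing paths for all its $R^+$-pairs. This gives a configuration with $\mathsf{Path}=R^+=T$. Conversely, a configuration as in Lemma 2.1 with $\mathsf{Path}\subseteq R^+$ gives a countermodel, by $R^+\subseteq T$ and monotonicity.

To enforce $\mathsf{Path}\subseteq R^+$, we require the $\mathsf{Path}$-mosaics of a closed set to carry natural-number ranks, invariant under automorphisms. When $f$ is a $\mathsf{Path}$-fact, the $\mathsf{Path}$-mosaics chosen for its support must have smaller rank. The construction in Proposition 4.5 then produces finite paths.

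In the other direction, take a configuration with $\mathsf{Path}=R^+$ and choose supports along shortest paths. Rank a mosaic by the least $R$-distance of a $\mathsf{Path}$-fact $f$ such that $(f,A_f)$ is an automorphic image of that mosaic. This gives a ranked closed set.

Finally, each elimination round also assigns ranks inductively, and deletes the $\mathsf{Path}$-mosaics that receive none. This adds a factor polynomial in the number of mosaics up to automorphism. ∎

## 7. Conclusion

For finitely axiomatized amalgamation classes, query answering under base-guarded constraints is decidable exactly when the uncovered relations cannot simulate inequality. The contrast between transitivity and linear orders, and the effect of covering, are instances of this criterion.

Amalgamation cannot simply be dropped. The Horn axioms stating that two relations are functional and commute do not simulate inequality, by the product argument of Corollary 6.2. Yet they define grids, and so make query answering undecidable.

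We leave three questions open. The first is whether the criterion can be decided from the axioms of $\mathcal K$. Lemma 2.2 makes descent decidable for each fixed length of tuples, but we have no bound on the lengths that matter. The second is whether the 2EXPTIME bound holds for distinguished relations of higher arity. The third is whether the same criterion governs entailment over finite structures, since the countermodels built in Section 4 may be infinite.
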